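\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\asi}{\textnormal{asi}}
\newcommand{\ASI}{\textnormal{ASI}}
\newcommand{\res}{\upharpoonright}

\title{Edge Colorings, Local Repair, and ASI Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian and Weilacher proved that a computable ASI-$s$ algorithm can color the edges of a multigraph with $k+ps$ colors if its edge chromatic number is at most $k$ and its edge multiplicities are at most $p$. We give a simpler proof. It rests on one lemma about finite multigraphs: if $m+p$ colors suffice at all, then any partial edge coloring with $m$ colors can be completed with $p$ new colors, making changes only within distance $3m$ of the uncolored edges. The algorithm applies this lemma $s$ times.
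\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns definable edge colorings of multigraphs. Our multigraphs are loopless and of bounded degree, and all edge colorings, partial or total, are proper. For a multigraph $G$ we write $\chi'(G)$ for its edge chromatic number, $\rho_G$ for its path metric, and $B_G(A,r)$ for the set of vertices within distance $r$ of $A \subset V(G)$. An edge is \textit{inside} $A$ if both of its endpoints lie in $A$, and $G \res A$ is the multigraph induced on $A$.

\begin{definition}
A multigraph is \textit{Borel} if its vertex set is a Polish space and the number of edges between two vertices is a Borel function of the pair. It is \textit{highly computable} if its vertex set is a computable subset of $\omega$ and its edge multiplicities and degrees are computable.
\end{definition}

Qian and Weilacher \cite{QW} introduced \textit{ASI algorithms} in order to treat these two settings together. Their main application \cite[Theorem 3.7]{QW} is a computable ASI-$s$ algorithm which finds a $(k+ps)$-edge coloring of any $k$-edge colorable multigraph of multiplicity at most $p$. We reprove this, for all $k$, $p$ and $s$, as Theorem \ref{thm:edge}. The case $s=1$ has the following consequence.

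\begin{cor}[{\cite[Corollary 1.5]{QW}}]\label{cor:edge}
Let $G$ be a multigraph of multiplicity at most $p$, and let $q = \chi'(G)+p$.
\begin{enumerate}
    \item If $G$ is Borel, it has a Baire measurable $q$-edge coloring.
    \item If $G$ is Borel and $\mu$-hyperfinite for a Borel probability measure $\mu$ on $V(G)$, it has a $\mu$-measurable $q$-edge coloring.
    \item If $G$ is highly computable, it has a computable $q$-edge coloring.
\end{enumerate}
\end{cor}

Here $q \leq \Delta(G)+2p$ by Vizing's theorem \cite{Vizing}. Part (3) for simple graphs is due to Kierstead \cite{Kierstead}, and Bowen and Weilacher \cite{BW} treated bipartite graphs in the descriptive setting. In the measurable setting, other methods give Vizing's bound for invariant measures \cite{GP} and for simple graphs \cite{Grebik}, and Shannon's bound in general \cite{BBW}. For Theorem \ref{thm:edge} itself, the only earlier proof we know is the adaptation of Kierstead's argument in \cite{QW}; see also \cite{QWnote} for its Borel form.

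That proof has $k$ rounds, each lowering the bound on the edge chromatic number of what remains by one. To make room for Vizing's adjacency lemma, a round first deletes $ps$ auxiliary matchings along $s$ separating shells. It then deletes a maximal matching, found by a greedy ASI subroutine. The $ks$ shells are spaced so that the $kps$ auxiliary matchings can be merged into $ps$ colors at the end.

We use a different invariant: \textit{the $p$ extra colors stay in the palette throughout the induction}. Wherever a partial $m$-edge coloring is complete, degrees are at most $m$, so a palette of size $m+p$ already leaves the room that Vizing's argument needs. There are then no auxiliary matchings to construct, separate, or merge. The induction takes place in a finite multigraph and does not involve $s$ (Lemma \ref{lem:repair}). The algorithm uses only its conclusion, through exhaustive search, so the separation lemma and greedy subroutine \cite[Lemmas 3.4 and 3.10]{QW} are not needed either. Finally, in place of the multigraph adjacency lemma quoted in \cite{QW}, we use only the usual inductive step of Vizing's theorem, whose proof we include.

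One idea is retained from Kierstead's argument as presented in \cite{QW}: remove one maximal matching at a time, and use maximality to make the remaining vertices of large degree independent. Compare also Berge and Fournier \cite{BF}. Repairing partial solutions one class of well separated clusters at a time is a standard method in distributed computing; see for example \cite{mending}.

Section \ref{sec:algorithm} recalls the model and the passage from the theorem to the corollary. Section \ref{sec:edge} contains the proof of the theorem, which relies on no outside results. Section \ref{sec:questions} discusses the limits of the method.

\section{ASI Algorithms}\label{sec:algorithm}

Nothing in this section is new; we follow \cite[Section 2]{QW}.

\subsection{Basic Definitions}

Let $G^r$ be the graph joining distinct vertices of $G$ at distance at most $r$.

\begin{definition}
A partition $U_0,\ldots,U_s$ of $V(G)$ is an \textit{ASI-$s$ witness with scale $r$} if all components of each $G^r \res U_j$ are finite. We call these components \textit{pieces}, and write $\C_j$ for the set of pieces in $U_j$. In the graph $\Tilde{G}$ on the pieces, $C \neq D$ are adjacent when $\rho_G(C,D) \leq r$.
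\end{definition}

Thus distinct members of $\C_j$ are at distance greater than $r$, and $\Tilde{G}$ is locally finite.

\begin{definition}
An \textit{ASI-$s$ algorithm} is an isomorphism invariant rule $\A$ which takes a finite multigraph, with a linear order on its vertices, a partition of them into sets $U_0,\ldots,U_s$, and a distinguished set $C$ of them, and labels $C$ with hereditarily finite sets.

Suppose $G$ comes with a linear order on $V(G)$ and an ASI-$s$ witness. To \textit{run $\A$ for $n$ stages}, label each piece $C$ by applying $\A$ to $C$ and the structure induced on the union of the pieces within $\Tilde{G}$-distance $n$ of $C$.

A coloring problem $\Pi$ on a class $\Gamma$ is in $\ASI_c(s)$ if there are $r$, $n$ and a computable $\A$ such that running $\A$ for $n$ stages solves $\Pi$ for every $G \in \Gamma$, every order, and every ASI-$s$ witness with scale $r$.
\end{definition}

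A multigraph of multiplicity at most $p$ is coded by $p$ binary relations, the $i$th saying that a pair is joined by an $i$th edge. An order on the vertices therefore orders the edges, and also the edge colorings of a finite multigraph by natural numbers, lexicographically. An edge coloring is output by having each vertex report the colors of its edges.\footnote{The report need not refer to the order. Each vertex can announce a name, consisting of the index of its set $U_j$ and its position in its piece, and list its edges by the names of its neighbors. For $r \geq 2$, distinct vertices within distance $2$ have distinct names.}

\subsection{From ASI Algorithms to Descriptive and Computable Combinatorics}

For a Borel multigraph $G$, we write $\asi(G) \leq s$ if $G$ has Borel ASI-$s$ witnesses at every scale. This depends only on the underlying simple graph. The next result is needed only for Corollary \ref{cor:edge}.

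\begin{theorem}[\cite{CM}, \cite{dimension}]\label{thm:asi}
Let $G$ be a locally finite Borel graph. Then $\asi(G \res X) \leq 1$ for some comeager Borel union $X$ of components of $G$. If $G$ is $\mu$-hyperfinite for a Borel probability measure $\mu$, the same holds with ``$\mu$-conull'' in place of ``comeager''.
\end{theorem}

\begin{prop}[{\cite[Theorems 2.9 and 2.13]{QW}}]\label{prop:transfer}
Suppose $q$-edge coloring on $\Gamma$ is in $\ASI_c(1)$, and let $G \in \Gamma$. If $G$ is Borel and $\asi(G) \leq 1$, it has a Borel $q$-edge coloring. If $G$ is highly computable, it has a computable one.
\end{prop}

\begin{proof}
In the Borel case, run the algorithm with a Borel order and a Borel witness. The output at $x$ depends only on the isomorphism type of a finite pointed structure, and this type is a Borel function of $x$.

In the computable case, let $r$ be the required scale and put
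\[ g(x) = \min\{y + \rho_{G^r}(x,y) \mid y \in V(G)\}. \]
Since $g(x) \leq x$, a finite search computes $g(x)$. The level sets of $g$ are finite, and $g$ changes by at most $1$ along each edge of $G^r$. Hence the parity of $g$ gives a computable ASI-$1$ witness with scale $r$. Pieces and their $\Tilde{G}$-neighbors can be found by finite search, so running the algorithm with the usual order on $\omega$ gives a computable coloring.
\end{proof}

Corollary \ref{cor:edge} follows from these two facts and Theorem \ref{thm:edge} with $s=1$ and $k = \chi'(G)$. In parts (1) and (2), use any $k$-edge coloring on the components outside $X$.

\section{Edge Colorings}\label{sec:edge}

\begin{theorem}[{\cite[Theorem 3.7]{QW}}]\label{thm:edge}
For all $k,p,s \in \omega$, the problem of $(k+ps)$-edge coloring, on the class $\Gamma$ of $k$-edge colorable multigraphs of multiplicity at most $p$, is in $\ASI_c(s)$.
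\end{theorem}

If $p=0$ there are no edges, so we assume $p \geq 1$ from now on.

\subsection{Vizing's Lemma}

We begin with the classical inductive step of Vizing's theorem \cite{Vizing}. The proof is the standard fan argument (see \cite{SSTF}, \cite{Kostochka}), included for completeness.

\begin{lemma}\label{lem:vizing}
Let $H$ be a finite multigraph of multiplicity at most $p$. Let $x$ be a vertex of degree at most $q$ whose neighbors all have degree at most $q-p$. If $\chi'(H-x) \leq q$, then $\chi'(H) \leq q$.
\end{lemma}

\begin{proof}
By induction on $\deg_H(x)$, we may assume that all edges are colored from $q$ colors except for one edge $e_0$, joining $x$ to some $y$. Some color $\alpha$ is missing at $x$, and at least $p$ colors are missing at each neighbor of $x$. For neighbors $u,v$ of $x$, write $u \to v$ if an edge between $x$ and $v$ has a color missing at $u$. Let $F$ be the set of vertices reachable from $y$ along arrows, including $y$.

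Suppose first that some color is missing at both $x$ and a vertex $v \in F$. Take a path $y = v_0 \to \cdots \to v_l = v$, with its arrows witnessed by edges $e_1,\ldots,e_l$. Give $e_{i-1}$ the old color of $e_i$ for $1 \leq i \leq l$, and give $e_l$ the common missing color. This colors $H$.

Otherwise, every color missing at a vertex of $F$ appears on one of the at most $p|F|-1$ colored edges between $x$ and $F$. So some color $\beta \neq \alpha$ is missing at two vertices of $F$. In the subgraph formed by the colors $\alpha$ and $\beta$, the component $Q$ of $x$ is a path starting at $x$, so it contains at most one of these two vertices. Among the vertices of $F \setminus V(Q)$ missing $\beta$, choose $v$ with a shortest path of arrows from $y$, and exchange $\alpha$ and $\beta$ on the component of $v$. No edge at $x$ changes, and $\alpha$ is now missing at both $x$ and $v$. The path of arrows survives: none of its arrows is witnessed by the color $\alpha$, and any witnessed by $\beta$ starts in $Q$ by the choice of $v$. We are now in the first case.
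\end{proof}

\subsection{Local Repair}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:repair}
Let $H$ be a finite multigraph of multiplicity at most $p$ with $\chi'(H) \leq m+p$. Let $A \subset V(H)$, and let $c$ be a coloring of the edges not inside $A$ from a set of $m$ colors. Then $H$ has an edge coloring, from these $m$ colors and $p$ new ones, which agrees with $c$ on every edge not inside $B_H(A,3m)$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $c$ is empty and any $p$-edge coloring will do. Let $m>0$, put $q = m+p-1$, fix one of the $m$ colors $\gamma$, and let $N = c^{-1}(\gamma)$.

Let $A'$ consist of $B_H(A,2)$ and the endpoints of the edges of $N$ which meet it. Then $A' \subset B_H(A,3)$, and since $N$ is a matching, each of its edges is inside $A'$ or disjoint from $A'$. Take one color class of an $(m+p)$-edge coloring of $H \res A'$ and extend it to a maximal matching of $H \res A'$. Adding the edges of $N$ disjoint from $A'$ gives a matching $M$ of $H$. Let $H'$ be $H$ with the edges of $M$ deleted. By construction, $\chi'(H' \res A') \leq q$. We claim that in fact
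\[ \chi'(H') \leq q. \]

Every vertex $v \notin A$ has $\deg_H(v) \leq m$, as $c$ colors all of its edges. Call such a vertex \textit{full} if $\deg_{H'}(v) = m$. A full vertex is covered by $N$ but not by $M$, so it lies in $A'$. Since $M$ is maximal inside $A'$, no two full vertices are adjacent.

If the claim fails, let $K$ be a minimal induced subgraph of $H'$ with $\chi'(K) > q$. Since $m \leq q$ and $m-1 = q-p$, Lemma \ref{lem:vizing} shows that every vertex of $K$ outside $B_H(A,1)$ has a full neighbor in $K$. Now $K$ has a vertex $x \notin A'$, and $x$ has a full neighbor $y$ in $K$. As $x \notin B_H(A,2)$, we have $y \notin B_H(A,1)$, so $y$ has a full neighbor too. This contradiction proves the claim.

On the edges of $H'$ not inside $A'$, the coloring $c$ uses only the $m-1$ colors other than $\gamma$. By induction, $H'$ has an edge coloring from these colors and the $p$ new ones which agrees with $c$ on all its edges not inside
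\[ B_{H'}(A',3m-3) \subset B_H(A,3m). \]
Give $M$ the color $\gamma$. This agrees with $c$ on the edges of $M$ not inside $A'$, so the resulting coloring of $H$ is as required.
\end{proof}

\subsection{The Algorithm}

It remains to color the edges meeting $U_0$, and then to repair the coloring around $U_1,\ldots,U_s$ in turn.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Put $R = 3(k+ps)+2$ and $r = 2R$. Let $G \in \Gamma$ be given with a linear order and a witness $U_0,\ldots,U_s$ with scale $r$. Let $G_j$ be the multigraph on $V(G)$ formed by the edges which meet $U_0 \cup \cdots \cup U_j$, and for $C \in \C_j$ let
\[ H_C = G_j \res B_G(C,R). \]
For fixed $j$, these multigraphs are finite, $k$-edge colorable, and pairwise vertex disjoint, and together they contain every edge meeting $U_j$. We define a $(k+pj)$-edge coloring $c_j$ of $G_j$ for $j = 0,\ldots,s$. Since $G_s = G$, the last of these is the desired coloring.

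Let $c_0$ be the union, over $C \in \C_0$, of the least $k$-edge coloring of $H_C$.

Now let $j \geq 1$, $m = k+p(j-1)$, and $C \in \C_j$. Any edge of $H_C$ not colored by $c_{j-1}$ meets $C$, so is inside $A = B_G(C,1)$. Since $3m+1 \leq R-1$, Lemma \ref{lem:repair} gives an $(m+p)$-edge coloring of $H_C$ which agrees with $c_{j-1}$ on the edges not inside $B_G(C,R-1)$. Let $c_j$ be the least such coloring on each $H_C$, and let it equal $c_{j-1}$ on the remaining edges of $G_j$. If a vertex lies in $B_G(C,R-1)$ for some $C \in \C_j$, all of its $G_j$-edges belong to $H_C$. If not, all of its $G_j$-edges keep their colors from $c_{j-1}$. So $c_j$ is proper.

Finally, let $\A$ carry out this procedure on its finite input and report the colors at the distinguished set, returning a constant label on inputs not in $\Gamma$. This rule is computable and isomorphism invariant. To perform step $j$ on the edges meeting a piece $D$, we need only the pieces $C \in \C_j$ equal or adjacent to $D$ in $\Tilde{G}$, together with the structure and the previous colors on the balls $B_G(C,r)$. These balls suffice to recognize $C$ and $H_C$, and they are covered by the pieces within $\Tilde{G}$-distance $2$ of $D$. By induction on $j$, the values of $c_j$ on the edges meeting $D$ are therefore unchanged if $G$ is restricted to any union of pieces containing those within $\Tilde{G}$-distance $2j+2$ of $D$. Hence running $\A$ for $2s+2$ stages produces $c_s$.
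\end{proof}

The number of stages here is independent of $k$ and $p$. On the other hand, our scale is linear in $k+ps$, while the one used in \cite{QW} is linear in $k$. Neither parameter enters the statement of the theorem or its corollary.

\section{Further questions}\label{sec:questions}

For a finite simple graph of maximum degree $\Delta$, Vizing's theorem supplies the hypothesis of Lemma \ref{lem:repair} with $m = \Delta$. So every partial $\Delta$-edge coloring can be turned into a total $(\Delta+1)$-edge coloring by changes within distance $3\Delta$ of the uncolored edges. It matters that the last color is new. Chang, He, Li, Pettie and Uitto \cite{CHLPU} showed that for partial $(\Delta+1)$-edge colorings with $\Delta \geq 3$, no radius depending only on $\Delta$ suffices. For this reason our method does not give a Baire measurable or computable $(\Delta+1)$-edge coloring when $\chi' = \Delta+1$.

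For multigraphs, we do not know whether more than one new color is ever needed.

\begin{question}
Is there a function $f$ such that Lemma \ref{lem:repair} holds for arbitrary multiplicities, with the hypothesis $\chi'(H) \leq m+1$, a single new color, and the radius $f(m)$ in place of $3m$?
\end{question}

By the proof of Theorem \ref{thm:edge}, a positive answer would improve $k+ps$ to $k+s$.

\end{document}
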